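\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,mathpazo,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\uq}{\underline q}
\newcommand{\oX}{\overline X}
\begin{document}

\title{\textbf{Who Pays to Keep a Bubble Alive?}\\[4pt]
{\large Supply Caps, Vesting, and the Minimum Rate of Dilution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which supply policies can sustain a rational bubble
whose market is maintained by a long-lived sponsor that trades and can
quit. Under regular demand, a token in bounded supply can be launched at
a positive price at some date if and only if maintenance costs, scaled by
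the size of the economy, have a finite sum. In a stationary economy, no
lockup, vesting schedule, buyback rule, or sunspot gives value to a capped
token. Holders must be diluted at an exponential rate. With linear
old-age utility, issuance at a constant rate maximizes the value of the
launch among all policies. Under further curvature conditions, the least
sustainable rate of dilution over all deterministic policies is found
exactly. The restriction on demand cannot be dropped: with strong income
effects, a sponsor can finance a capped token from recurring price cycles.
\end{abstract}

\noindent\textbf{Keywords}: rational bubbles; vesting; seigniorage; supply
caps; dynamic moral hazard.\\
\textbf{JEL Classification}: G12, G32, D86, E42.

\section{Introduction}

Can a finite stock of tokens pay for the upkeep of its own market forever?
Many token designs presume that it can. Total supply is capped, a large
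allocation goes to a founding team, and vesting rules are meant to keep
that team interested in the token's future.

\citet{dww} give this view a foundation. They make the survival
probability of the bubble in \citet{weil} a hidden choice of a sponsor,
and show that a fixed supply has positive value when the sponsor's stake
is large enough. Their sponsor is replaced every period. Each new one is
assigned to the job, buys its stake at the market price, and receives
nothing for its effort that a passive investor does not also receive.
They leave three questions open: what a persistent sponsor would do, how
other compensation could be funded, and which vesting schedule is optimal
once trading responds.

This paper answers these questions in their household economy. The sponsor
is a long-lived, risk-neutral organization. It may sell, repurchase, and
burn tokens according to any contingent rule, and it may quit.

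Such a sponsor gains nothing from a token that it will never sell, and if
it only sells, a finite inventory eventually stops motivating it. The
difficulty is that it can also buy. It controls both the float and the
risk of collapse, so it can move prices. It can bear risk for risk-averse
households and trade against sunspots. A finite inventory might therefore
yield a perpetual income, and in some economies it does.

The first result shows that this is impossible under regular demand, a
class that includes the baseline economy of \citet{dww}. A capped token
can have value if and only if the costs of maintenance, relative to the
size of the economy, are summable over time. In a stationary economy its
only price is zero, however large the sponsor's stake and however cheap
the maintenance. The same is true of any supply that grows more slowly
than exponentially. The impossibility allows arbitrary sunspots, and it
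holds even if maintenance is observable.

The second result solves the design problem under linear old-age utility.
Some policy sustains a bubble if and only if a constant rate of issuance
does, and a constant rate maximizes the value of the launch.

The third result identifies the threshold that takes the place of minimum
retention. Under standard curvature conditions there is an explicit number
$G_{\min}>1$ such that the price of every deterministic bubble falls
asymptotically by at least that factor per period. For almost every level
of costs, a supply schedule $(N_t)$ supports such a bubble if and only if
\[
\inf_t N_t/G_{\min}^{\,t}>0.
\]
No pattern of cliffs, pauses, or buybacks improves on a constant rate.

The fourth result marks the limit of the first. With strong income
effects, a capped token can survive on a price cycle in which the sponsor
repeatedly buys low and sells high.

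Section~\ref{sec:lit} reviews earlier work, Section~\ref{sec:model} sets up
the economy, and Section~\ref{sec:analysis} states the results.
Section~\ref{sec:disc} treats fees and the scope of the assumptions, and
Section~\ref{sec:conc} concludes. The proofs are in
Appendix~\ref{app:proofs}.

\section{Related literature}\label{sec:lit}

The households come from \citet{samuelson}, \citet{tirole}, and
\citet{weil}. The maintenance technology, the timing, and the idea that
weak future incentives unravel today's price are due to \citet{dww}.
The no-bubble theorems of \citet{sw} rely on a finite present value of
aggregate resources. Here autarky is dynamically inefficient, and a bubble
would exist if its market ran for free. The summability criterion
resembles the dividend-yield test of \citet{montrucchio}, used by
\citet{ht}. That test follows from an exact pricing identity. In the
present model the cost is chosen, and trading profits may offset it, so
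those profits must first be bounded.

A second literature studies insiders who trade. \citet{du} show that a
large shareholder without commitment ultimately gives up the stake that
supports efficient monitoring. \citet{canidio} and \citet{gmm} study token
retention and developer effort. \citet{clw} and \citet{jx} derive optimal
supply policies for tokens that provide services. In these papers the
asset delivers cash flows or services, while here the question is whether
it has any value at all. Whether a large trader can profit from round
trips is the subject of \citet{hart} and \citet{hs}.
Lemma~\ref{lem:trading} is a bound of that kind for a trader who also
controls the survival of the market.

The closest economic message comes from work on blockchain security.
\citet{budish} argues that trust requires a recurring flow of payments.
\citet{carlsten} and \citet{auer} warn about the end of block rewards.
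\citet{pagnotta} and \citet{ck} study equilibria in which issuance pays
miners, and the former finds that the price is not monotone in supply
growth. \citet{klp} show that validator rewards may have to explode if
prices are to be stable without buybacks. \citet{ps} compute the reserve
needed to fund security at a given token price. These analyses work within
particular reward mechanisms. The contribution here is to establish the
need for dilution across all trading and vesting policies, with endogenous
prices, and to find its exact minimum.

Two techniques are borrowed. The proof of Theorem~\ref{thm:rate} uses an
exchange argument for submodular costs, familiar from \citet{gg} and
\citet{aubry}. Proposition~\ref{prop:cycle} perturbs a cycle of the type
studied by \citet{grandmont}.

\section{The model}\label{sec:model}

\subsection{Demographics and preferences}

Dates are $t=0,1,\ldots$. Each cohort has unit mass, lives for two dates,
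and receives $e_1>0$ units of a perishable good when young and $e_2\ge0$
when old. Its utility is $u(c^y_t)+\gamma E_t[v(c^o_{t+1})]$, with
$\gamma>0$.

\begin{assumption}[Preferences]\label{a:pref}
The function $u$ is $C^2$ on $(0,e_1]$, with $u'>0>u''$ and
$u'(0+)=\infty$. The function $v$ is $C^1$ and concave on $[e_2,\infty)$,
with $v'>0$. Moreover, $\uq\equiv u'(e_1)/[\gamma v'(e_2)]<1$.
\end{assumption}

\begin{assumption}[Regular demand]\label{a:demand}
The function $W(L)\equiv Lv'(e_2+L)$ is nondecreasing and concave on
$[0,\infty)$.
\end{assumption}

Monotonicity of $W$ is the usual gross-substitutes condition.
Assumption~\ref{a:demand} holds for linear $v$. When $e_2>0$, it also holds
for constant relative risk aversion of at most one.

\subsection{The token and its supply}

The token pays nothing and can be resold only while its venue is open.
Closure is permanent. All variables below are conditional on the venue
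being open. They are adapted to an arbitrary filtration of public signals,
trivial at date zero and independent of the survival draws. Conditional
expectation is denoted $E_t$, and relations between random variables hold
almost surely.

A \emph{supply schedule} is a positive, nondecreasing, deterministic
sequence $(N_t)$ giving the number of tokens issued by date $t$. New tokens
go to the sponsor. The \emph{float} $a_t\in(0,N_t]$ is the quantity held by
households after trade, and $a_{-1}=0$. The remainder is retained, locked,
or burned. Any vesting or buyback policy is thus described by a process
$(a_t)$. At price $B_t\ge0$, the young pay and the old receive
\[
m_t\equiv a_tB_t<e_1
\qquad\text{and}\qquad
L_t\equiv a_{t-1}B_t,
\]
respectively. The sponsor receives the difference $m_t-L_t$. It has funds
to cover this amount when it is negative.

\subsection{The sponsor and maintenance technology}

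The sponsor is risk neutral and has discount factor $\beta\in(0,1)$.
Keeping the venue open from $t$ to $t+1$ with probability $q_t\in[0,1)$
costs it $\theta_t\psi(q_t)$.

\begin{assumption}[Maintenance technology]\label{a:cost}
The function $\psi$ is $C^2$ on $[0,1)$, with $\psi(0)=0$, $\psi'(0)\ge0$,
$\psi''>0$, and $\psi'(1-)=\infty$. The sequence $(\theta_t)$ is
deterministic, positive, and nonincreasing.
\end{assumption}

The number $\theta_t$ measures costs relative to the size of the economy.
The economy is \emph{stationary} if $\theta_t=\theta$ for all
$t$.\footnote{Suppose cohorts grow by a factor $\Gamma<1/\beta$ and the
cost is $k_t\psi(q)$. Measuring quantities per young household gives the
model in the text, with $\theta_t=k_t/\Gamma^t$, with $\beta\Gamma$ in
place of $\beta$, and with $v(e_2+\Gamma L)$ in place of $v(e_2+L)$.}

\subsection{Timing}

At each open date the public signal arrives, and the token is traded. The
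sponsor then chooses $q_t$, and survival is drawn. The sponsor can quit
after trade by choosing $q_t=0$, which ends all its receipts and
obligations.

\section{Equilibrium analysis}\label{sec:analysis}

\subsection{Household pricing}

Let $U(m)\equiv mu'(e_1-m)$, an increasing bijection from $[0,e_1)$ to
$[0,\infty)$. The household problem is concave, so the young willingly hold
the float if and only if
\begin{equation}\label{eq:price}
U(m_t)=\gamma q_tE_t[W(L_{t+1})].
\end{equation}
Let $b\in(0,e_1)$ be the unique solution of
$\beta u'(e_1-b)=\gamma v'(e_2+b)$.

\begin{lemma}[Required returns]\label{lem:demand}
Under Assumptions~\ref{a:pref} and~\ref{a:demand}, equation
\eqref{eq:price} implies
\begin{align*}
\beta q_tE_t[\min\{L_{t+1},b\}]&\le m_t &&\text{if } m_t\le b,\\
\beta q_tE_t[L_{t+1}]&\ge m_t &&\text{if } m_t>b.
\end{align*}
\end{lemma}

From the sponsor's point of view, households are a cheap source of funds
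when their holdings are small and an expensive one when their holdings are
large.

\subsection{The sponsor's problem}

The sponsor's value before trade is
\[
V_t=E_t\sum_{j\ge t}\beta^{j-t}q_t\cdots q_{j-1}
\bigl[m_j-L_j-\theta_j\psi(q_j)\bigr].
\]
The bracket is at most $e_1$, so the sum is well defined. Zero times
infinity is taken to be zero. The sponsor is willing to continue after
trade if
\begin{equation}\label{eq:stay}
\beta q_tE_t[V_{t+1}]-\theta_t\psi(q_t)\ge0.
\end{equation}

\begin{definition}[Viability and equilibrium]
A path $(a_t,B_t,q_t)$ is \emph{viable} if \eqref{eq:price} and
\eqref{eq:stay} hold at every date. It is an \emph{equilibrium} if, in
addition, $q_t$ maximizes $\beta qE_t[V_{t+1}]-\theta_t\psi(q)$ over
$q\in[0,1)$. It is \emph{bubbly} if $B_0>0$.
\end{definition}

Viability requires only that the sponsor not prefer to quit. Equilibrium
adds the incentive constraint for hidden maintenance. Neither notion
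restricts how trades are chosen, so the negative results apply with or
without commitment to a trading policy. The equilibria constructed below
have bounded flows and $V_t>0$. One-period optimality of maintenance is
then sufficient for full optimality. A publicly observed departure from
the trading policy can be deterred by reversion to a zero price, as in
\citet{berentsen}.

The central variable is the combined wealth of the old and the sponsor,
\begin{equation}\label{eq:X}
X_t\equiv L_t+V_t=m_t+\beta q_tE_t[V_{t+1}]-\theta_t\psi(q_t).
\end{equation}
In particular, $X_0=V_0$ is the value of the launch. Define the increasing
concave function
\[
H(p)\equiv
\begin{cases}
p, & 0\le p\le b,\\
b+b\log(p/b), & p>b.
\end{cases}
\]

\begin{lemma}[Limits to trading profits]\label{lem:trading}
Under Assumptions~\ref{a:pref}--\ref{a:cost}, on any viable path and for
any $n\ge a_t$ known at date $t$,
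\begin{equation}\label{eq:trading}
H(nB_t)-X_t\ \ge\ \theta_t\psi(q_t)
+\beta q_tE_t\bigl[H(nB_{t+1})-X_{t+1}\bigr].
\end{equation}
\end{lemma}

If supply is capped at $n$, iteration shows that $H(nB_t)$ covers both
$X_t$ and the present value of all future maintenance. Since $H(p)\le p$,
the sponsor's entire future trading income is worth no more than its
$n-a_{t-1}$ unsold tokens at the current price. To engineer a price decline
the sponsor must itself hold much of the supply, and to engineer a rapid
rise it must leave much of the supply with households. The logarithmic
part of $H$ accounts for the resulting losses.

\subsection{Capped supply}

\begin{theorem}[When a capped token can have value]\label{thm:cap}
Suppose Assumptions~\ref{a:pref}--\ref{a:cost} hold.
\begin{enumerate}
\item[(i)] If $\sum_t\theta_t=\infty$, no viable path whose float is
bounded by a constant is bubbly, whatever the launch date.
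\item[(ii)] If $\sum_t\theta_t<\infty$, every sufficiently late launch date
admits a bubbly equilibrium with bounded float.
\item[(iii)] In a stationary economy there is $\rho_0>0$, depending only on
primitives, such that no viable path with $a_t\le Ce^{\rho t}$ for
constants $C$ and $\rho<\rho_0$ is bubbly.
\end{enumerate}
\end{theorem}

To see the mechanism, define the \emph{implied supply} $n_t$ by
$H(n_tB_t)=X_t$. No smaller cap could justify current valuations.
Lemma~\ref{lem:trading} shows that substantial maintenance forces implied
supply to rise. Negligible maintenance avoids this, but households then
require $X_t$ to grow quickly, and $X_t$ is bounded. A weighted sum of
$\log n_t$ and truncated $\log X_t$ must therefore keep rising along some
histories, whichever maintenance levels are chosen.

In a stationary economy the theorem rules out a fixed supply, a halving
schedule, and a constant number of new tokens per period. Because its
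conditions concern only the tail of the schedule, it also has an immediate
implication for announcements.

\begin{corollary}[Announcing a cap]
In a stationary economy satisfying
Assumptions~\ref{a:pref}--\ref{a:cost}, suppose that a schedule with
$N_t^{1/t}\to1$ becomes common knowledge before trade at date $\tau$. Then
$B_\tau=0$, however much issuance the schedule allows over any finite
horizon.
\end{corollary}

\subsection{Optimal vesting}

In this subsection and the next, the economy is stationary and $v(c)=c$.
A \emph{constant-rate equilibrium} has $a_t=a_0G^t$, constant $m>0$, and
constant $q$. Household pricing gives $m=\mathcal B(q/G)$, where
$\mathcal B(p)\equiv e_1-(u')^{-1}(\gamma p)$ for $p>\uq$. After launch the
sponsor receives $(1-1/G)m$ each period. Its first-order condition
$\theta\psi'(q)=\beta V$ becomes
\begin{equation}\label{eq:laffer}
\Bigl(1-\frac1G\Bigr)\mathcal B\Bigl(\frac qG\Bigr)=\theta A(q),
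\qquad
A(q)\equiv\psi(q)+\Bigl(\frac1\beta-q\Bigr)\psi'(q).
\end{equation}
Seigniorage must cover the cost of maintenance and an incentive rent.
Each solution with $G>1$ and $q\in(G\uq,1)$ defines a constant-rate
equilibrium. Let
\[
G_{\min}\equiv
\min\{G>1:\ \eqref{eq:laffer}\text{ holds for some }q\in(G\uq,1)\},
\]
with $G_{\min}=\infty$ if there is no solution. Solutions exist when
$\theta$ is small.

\begin{theorem}[Existence and optimal vesting]\label{thm:vesting}
Suppose Assumptions~\ref{a:pref} and~\ref{a:cost} hold, the economy is
stationary, and $v(c)=c$. With unrestricted supply, a bubbly equilibrium
exists if and only if $G_{\min}<\infty$. In that case a constant-rate
equilibrium maximizes the launch value $V_0$ among all equilibria,
deterministic or stochastic.
\end{theorem}

The optimal schedule releases a fixed percentage of the float each period
and never ends. A sponsor that takes prices as given is willing to sell
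these tokens on receipt, even if it can change its inventory and its
maintenance together. Carrying a token for one period yields
$\beta q'B_{t+1}-B_t$ under maintenance $q'$. This is negative for every
$q'$, because the price is falling.

\subsection{The minimum rate of dilution}

A designer might instead want to dilute holders as little as possible.
This problem is not convex, and Theorem~\ref{thm:vesting} does not settle
it. Alternating heavy issuance with buybacks could conceivably lower
average dilution. The next assumption excludes that possibility.

\begin{assumption}[Curvature]\label{a:curv}
The functions $u$ and $\psi$ are $C^3$, $\psi'''\ge0$, and the derivative
of risk tolerance $-u'/u''$ lies in $[0,3]$.
\end{assumption}

The condition on $u$ holds for constant relative risk aversion of at least
$1/3$. A path is \emph{deterministic} if it does not depend on the public
signals. This is the class studied by \citet{dww}.

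\begin{theorem}[The minimum rate of dilution]\label{thm:rate}
Suppose the hypotheses of Theorem~\ref{thm:vesting} and
Assumption~\ref{a:curv} hold, and $G_{\min}<\infty$.
\begin{enumerate}
\item[(i)] Every deterministic bubbly equilibrium satisfies
$\limsup_t B_t^{1/t}\le1/G_{\min}$.
\item[(ii)] A supply schedule admits a deterministic bubbly equilibrium if
$\inf_tN_t/G_{\min}^{\,t}>0$, and only if
$\liminf_tN_t^{1/t}\ge G_{\min}$.
\item[(iii)] For all $\theta$ outside a set of Lebesgue measure zero, the
condition $\inf_tN_t/G_{\min}^{\,t}>0$ is both necessary and sufficient.
\end{enumerate}
\end{theorem}

For every $\theta$, then, the schedule $N_t=N_0G^t$ supports a
deterministic bubble exactly when $G\ge G_{\min}$. The size of the initial
allocation plays no role.

\subsection{Price cycles as a source of funds}

When saving falls sharply with its return, prices can oscillate without
the sponsor holding much of the supply. The sponsor can then live off the
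oscillation.

\begin{proposition}[A capped bubble under strong income effects]
\label{prop:cycle}
Let $u=\log$, $v(c)=-c^{-3}/3$, $e_1=98/17$, $e_2=1$, $\gamma=17/2$, and
$\beta>1/2$. Let $\psi$ satisfy Assumption~\ref{a:cost}. For every
sufficiently small constant $\theta$, there is a deterministic bubbly
equilibrium of period two with $a_t\le1$.
\end{proposition}

This economy meets every hypothesis of Theorem~\ref{thm:cap}(i) except
Assumption~\ref{a:demand}. Finiteness of the inventory alone therefore does
not imply the impossibility result.

\section{Discussion}\label{sec:disc}

Fees are equivalent to issuance. Suppose that a fraction $\tau_t\in[0,1)$
of resale proceeds goes to the sponsor, and let
$P_t=\prod_{j\le t}(1-\tau_j)$. Replacing $(a_t,B_t)$ by
$(a_t/P_t,\,P_tB_t)$ gives an economy without fees in which everyone makes
the same payments. All the results apply to the adjusted float $a_t/P_t$.
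In the setting of Theorem~\ref{thm:rate}, a capped token with a constant
fee $\tau$ can have value if and only if $\tau\ge1-1/G_{\min}$.

The negative parts of Theorem~\ref{thm:cap} also cover a team or a
succession of risk-neutral maintainers with discount factor $\beta$. Let
$V_t$ be the sum of their values. Payments among them cancel, provided
these have finite absolute present value. If each can decline to
participate, adding their constraints gives \eqref{eq:stay}. This explains
the contrast with \citet{dww}. Their future sponsors cannot decline, and
the unpaid work of those sponsors is the recurring contribution that the
bubble needs.

Other sources of that contribution lie outside the model. They include an
outside subsidy, an enforceable promise to maintain the venue at a loss
forever, and a large maintainer who values the token for its own saving or
transactions. The exact threshold is also narrower in scope than the
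impossibility result. With sunspots or nonlinear old-age utility,
Theorem~\ref{thm:cap} gives a positive lower bound on dilution but does not
identify the minimum.

\section{Conclusion}\label{sec:conc}

Under regular demand, a sponsor that is free to quit cannot be kept at work
forever by a finite allocation, unless its costs become negligible quickly
enough. A stationary bubble has to be paid for by perpetual dilution of its
holders, through issuance or fees. In the baseline economy a constant rate
is the most valuable way to do so and, under the curvature conditions, also
the least dilutive deterministic way. Whether a supply policy can sustain
the bubble depends on its long-run growth rate.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app:proofs}

Throughout, $\oX\equiv e_1/(1-\beta)>b$ and
$R(q)\equiv q\psi'(q)-\psi(q)$. Note that $R'=q\psi''$, that
$0\le R\le q\psi'$, and that $A=\psi'/\beta-R$ is increasing.

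\subsection{Preliminary bounds}

\begin{proof}[Proof of Lemma~\ref{lem:demand}]
Drop time subscripts, writing $L$ for $L_{t+1}$. Monotonicity of $W$ and
concavity of $v$ give $W(L)\ge v'(e_2+b)\min\{L,b\}$. If $m\le b$, then
\[
mu'(e_1-b)\ge U(m)\ge\gamma v'(e_2+b)\,qE\min\{L,b\}
=u'(e_1-b)\,\beta qE\min\{L,b\}.
\]
If $m>b$, we may assume $EL<\infty$. Concavity of $W$ and $W(0)=0$ give
\[
\gamma W(m)<\beta U(m)=\gamma\beta qE[W(L)]\le\gamma W(\beta qEL).
\]
Since $W$ is nondecreasing, $m<\beta qEL$.
\end{proof}

\begin{lemma}[Bounds on combined wealth]\label{lem:X}
Under Assumptions~\ref{a:pref} and~\ref{a:cost}, every viable path satisfies
\begin{equation}\label{eq:back}
m_t\le X_t\le\oX,
\qquad
X_t\le(q_t/\uq)\,E_tX_{t+1}.
\end{equation}
If $q_t>0$, then $E_tL_{t+1}\le\oX$. Finally, $X_t>0$ if and only if
$B_t>0$.
\end{lemma}

\begin{proof}
The first bounds follow from \eqref{eq:stay}, \eqref{eq:X}, and
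$V_{t+1}\le\oX$. If $q_t=0$, then $m_t=X_t=0$. If $q_t>0$, then
$E_tV_{t+1}\ge0$, so $E_tL_{t+1}\le E_tX_{t+1}\le\oX$. Equation
\eqref{eq:price} gives $m_t\le(q_t/\uq)E_tL_{t+1}$. Adding
$\beta q_tE_tV_{t+1}\le(q_t/\uq)E_tV_{t+1}$ completes \eqref{eq:back}.

If $B_t>0$, then $X_t\ge m_t>0$. If $B_t=0$, induction on \eqref{eq:price}
gives $q_t\cdots q_{j-1}B_j=0$ for all $j\ge t$. Hence $L_t=0$ and
$V_t\le0$, so $X_t=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trading}]
If $q_t=0$, both sides vanish. Otherwise $E_tL_{t+1}$ is finite. Put
$k=n/a_t\ge1$ and $f(L)=H(kL)-L$. By \eqref{eq:X}, inequality
\eqref{eq:trading} is equivalent to
\[
\beta q_tE_t[f(L_{t+1})]\le f(m_t).
\]
We have $f(0)=0$ and $f'(L)=\min\{k,b/L\}-1$. Thus $f$ is concave,
nondecreasing on $[0,b]$, and nonincreasing on $[b,\infty)$. Apply Jensen's
inequality, placing the remaining weight $1-\beta q$ at zero, and then
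Lemma~\ref{lem:demand}. If $m\le b$,
\[
\beta qEf(L)\le\beta qEf(\min\{L,b\})
\le f\bigl(\beta qE\min\{L,b\}\bigr)\le f(m).
\]
If $m>b$, then $\beta qEf(L)\le f(\beta qEL)\le f(m)$.
\end{proof}

\subsection{Capped supply}

\begin{proof}[Proof of Theorem~\ref{thm:cap}(i) and (iii)]
A later launch only shifts the sequence $(\theta_t)$, so consider a viable
path with $B_0>0$. Put $\omega_t=\min\{X_t,b\}$. On $\{X_t>0\}$, define
$n_t$ by $H(n_tB_t)=X_t$. Since $H(a_tB_t)\le m_t\le X_t$, we have
$n_t\ge a_t$. Any product with the factor $\omega_{t+1}$ is set to zero
where $X_{t+1}=0$.

\emph{Step 1: two growth inequalities.} Work on $\{X_t>0\}$, where $q_t>0$.
Lemma~\ref{lem:trading} with $n=n_t$ gives
\[
E_t[X_{t+1}-H(n_tB_{t+1})]\ge\theta_t\psi(q_t)/q_t.
\]
The function $y\mapsto H(e^y)$ is convex, with derivative
$\min\{H(e^y),b\}$. Therefore
\[
X_{t+1}-H(n_tB_{t+1})\le\omega_{t+1}\log(n_{t+1}/n_t).
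\]
Both sides vanish if $B_{t+1}=0$, and the left side is conditionally
integrable by Lemma~\ref{lem:X}. As $E_t\omega_{t+1}\le b$,
\begin{equation}\label{eq:n}
E_t\Bigl[\omega_{t+1}\log\frac{n_{t+1}}{n_t}\Bigr]
\ge\frac{\theta_t\psi(q_t)}{bq_t}\,E_t\omega_{t+1}.
\end{equation}
Let $\kappa=b\uq/\oX<1$. Since $\omega_{t+1}\ge(b/\oX)X_{t+1}$, inequality
\eqref{eq:back} gives $E_t\omega_{t+1}\ge\kappa\omega_t/q_t>0$. Convexity of
$x\log x$ then yields
\begin{equation}\label{eq:omega}
E_t\Bigl[\omega_{t+1}\log\frac{\omega_{t+1}}{\omega_t}\Bigr]
\ge\log\Bigl(\frac{\kappa}{q_t}\Bigr)E_t\omega_{t+1}.
\end{equation}

\emph{Step 2: combining them.} Set
$\alpha=\psi(\kappa/2)/[b\log(2/\kappa)]$ and $g=\alpha\log2>0$. Then
\[
\frac{\psi(q)}{bq}+\alpha\log\frac\kappa q\ge g
\qquad\text{for all }q\in(0,1).
\]
For $q\le\kappa/2$, the second term alone suffices. For $q>\kappa/2$, the
sum is at least $\psi(\kappa/2)/b+\alpha\log\kappa=g$. Define
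\[
J_t=\log n_t+\alpha\theta_t\log(\omega_t/b).
\]
Because $\theta_{t+1}\le\theta_t$ and $\omega_{t+1}\le b$,
\[
J_{t+1}-J_t\ge\log(n_{t+1}/n_t)+\alpha\theta_t\log(\omega_{t+1}/\omega_t).
\]
Inequalities \eqref{eq:n} and \eqref{eq:omega} now give
$E_t[\omega_{t+1}(J_{t+1}-J_t-g\theta_t)]\ge0$. Since
$E_t\omega_{t+1}>0$, there is positive conditional probability that
$X_{t+1}>0$ and $J_{t+1}\ge J_t+g\theta_t$. By induction, for every $T$,
\begin{equation}\label{eq:J}
\Pr\Bigl(X_T>0,\ J_T\ge J_0+g\sum_{t<T}\theta_t\Bigr)>0.
\end{equation}

\emph{Step 3: the supply bound.} Suppose $a_t\le N_t$ with $(N_t)$
nondecreasing. Iterating Lemma~\ref{lem:trading} from $T$ to $T+K$ with
$n=N_{T+K}$ gives, simultaneously for all $K$,
\begin{equation}\label{eq:iter}
H(N_{T+K}B_T)\ge X_T-\beta^K\oX.
\end{equation}
If $N_t=N$ for all $t$, letting $K\to\infty$ gives $n_T\le N$, so
$J_T\le\log N$. By \eqref{eq:J}, $\sum_t\theta_t<\infty$. This proves (i).

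For (iii), let $\rho_0=\alpha\theta\min\{\log2,\log(1/\beta)\}$, and take
$N_t=Ce^{\rho t}$ with $0\le\rho<\rho_0$. On $\{X_T>0\}$, let $K$ be the
least integer with $\beta^K\oX\le\omega_T/2$. Concavity of $H$ and the
identity $pH'(p)=\min\{H(p),b\}$ give $H(n_TB_T/2)\le X_T-\omega_T/2$.
Hence \eqref{eq:iter} implies $n_T\le2N_{T+K}$. Also,
\[
K\le1+\frac{\log(2\oX/b)+\log(b/\omega_T)}{\log(1/\beta)}.
\]
Since $\rho\le\alpha\theta\log(1/\beta)$, it follows that
$J_T\le C'+\rho T$ for a constant $C'$. Because $\rho<g\theta$, this
contradicts \eqref{eq:J} for large $T$.
\end{proof}

The corollary is part (iii) applied from date $\tau$, since the proof does
not use $a_{-1}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:cap}(ii)]
Fix $q\in(\uq,1)$ and let $\Lambda(L)=U^{-1}(\gamma qW(L))$. This function
is continuous, nondecreasing, and below $e_1$. As $L\downarrow0$,
$\Lambda(L)/L\to q/\uq>1$. Choose $\ell>0$ with
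$\delta\equiv\Lambda(\ell)-\ell>0$, and define
\[
\pi_t=\theta_{t-1}\psi'(q)/\beta-\theta_tR(q).
\]
These numbers are positive and summable. Take any launch date $t_0$ such
that $\pi_t\le\delta$ for all $t>t_0$.

For $t\ge t_0$, the continuous nondecreasing map
$m\mapsto\Lambda(m-\pi_{t+1})$ sends $[\ell+\delta,e_1]$ into itself.
Iterate these maps backward from $m_T=e_1$. The resulting values are
nonincreasing in $T$, and their limits solve
$m_t=\Lambda(m_{t+1}-\pi_{t+1})$. Set $a_{t_0}=1$ and, for $t>t_0$,
\[
L_t=m_t-\pi_t\ge\ell,\qquad a_t=a_{t-1}m_t/L_t.
\]
With $B_t=m_t/a_t$ and $q_t=q$, equation \eqref{eq:price} holds. For
$t>t_0$, the bounded sequence $V_t=\theta_{t-1}\psi'(q)/\beta$ solves
$V_t=\pi_t-\theta_t\psi(q)+\beta qV_{t+1}$, so it is the sponsor's value.
Thus $\theta_t\psi'(q)=\beta V_{t+1}$, and $q$ is optimal. Finally,
$a_t\le\prod_{j>t_0}(1+\pi_j/\ell)<\infty$.
\end{proof}

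\subsection{Optimal vesting}

In this subsection and the next, $\theta$ is absorbed into $\psi$, $R$, and
$A$. Put $r(m)=u'(e_1-m)/\gamma$, so that $r(0)=\uq$ and $r'>0$, and let
\[
\Delta(m,q)=m-mr(m)/q-A(q).
\]
Zeros of $\Delta$ in $[0,e_1)\times(0,1)$ correspond to solutions of
\eqref{eq:laffer} through $G=q/r(m)$. At a zero, $\uq<r(m)<q$ and
$A(\uq)\le A(q)\le m<e_1$. Since $A(1-)=r(e_1-)=\infty$, the zero set is
compact. Hence $G_{\min}$, when finite, is attained and exceeds one.

For $y>0$ and $q\in[0,1)$ with $\psi'(q)\le\beta y$, define $L$, $m$, and
$F$ by
\begin{equation}\label{eq:F}
L=y-\psi'(q)/\beta,\qquad mr(m)=qL,\qquad F(q,y)=m+R(q).
\end{equation}
The function $F$ is continuous, vanishes at $q=0$, and is strictly
increasing in $y$ for $q>0$. For $q>0$ we also have
$F(q,y)-y=\Delta(m,q)$. In any equilibrium, on $\{B_t>0\}$, we have
$\psi'(q_t)=\beta E_tV_{t+1}$ and $m_tr(m_t)=q_tE_tL_{t+1}$. Therefore
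\begin{equation}\label{eq:rec}
X_t=F(q_t,E_tX_{t+1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vesting}]
If $G_{\min}<\infty$, a constant-rate equilibrium exists. Conversely,
suppose that some equilibrium is bubbly. Let $X^*\in(0,\oX]$ be the
supremum of $\operatorname{ess\,sup}X_t$ over all equilibria and dates. By
\eqref{eq:rec} and monotonicity, $X^*\le\max_qF(q,X^*)$, where the maximum
is over the compact interval on which $\psi'(q)\le\beta X^*$. Since
$F(0,X^*)=0$, some $q>0$ has $F(q,X^*)=X^*$. The associated pair $(m,q)$ is
a zero of $\Delta$. It defines a constant-rate equilibrium with launch
value $m+R(q)=X^*$. Every equilibrium has $V_0=X_0\le X^*$.
\end{proof}

\subsection{The minimum rate of dilution}

Call a pair $(x,y)$ of positive numbers \emph{admissible} if $F(q,y)=x$ for
some $q$, and let $q(x,y)>0$ be the smallest such $q$. The intermediate
value theorem gives the following property.
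\begin{itemize}
\item[(M)] If $(x,y)$ is admissible, $0<x'\le x$, and $y'\ge y$, then
$(x',y')$ is admissible and $q(x',y')\le q(x,y)$.
\end{itemize}
Define
\[
h(x,y)=\log q-\log r\bigl(x-R(q)\bigr)\quad\text{at }q=q(x,y).
\]
For fixed $x$, the expression on the right increases in $q$. A
deterministic bubbly equilibrium has $B_t>0$ at every date, so by
\eqref{eq:rec} it satisfies
\begin{equation}\label{eq:h}
\log(B_t/B_{t+1})=\log\bigl(q_t/r(m_t)\bigr)\ge h(X_t,X_{t+1}).
\end{equation}
An admissible pair $(x,x)$ yields a zero of $\Delta$, and hence
$h(x,x)\ge g^*\equiv\log G_{\min}$.

\begin{lemma}[Removing a peak]\label{lem:peak}
Under the hypotheses of Theorem~\ref{thm:rate}, let $(x_1,x_2)$ and
$(x_2,x_3)$ be admissible, with $x_2\ge\max\{x_1,x_3\}$. Then $(x_1,x_3)$
and $(x_2,x_2)$ are admissible, and
\[
h(x_1,x_2)+h(x_2,x_3)\ge h(x_1,x_3)+h(x_2,x_2).
\]
\end{lemma}

\begin{proof}
Admissibility follows from (M) applied to $(x_2,x_3)$. If $x_2=x_3$ the two
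sides are equal, so assume $x_3<x_2$.

\emph{Step 1: the shape of $F$.} Fix $y$, and consider $q>0$ with $L>0$ in
\eqref{eq:F}. Evaluate $r$ and $r'$ at $m$, and put
\[
z=q\psi''(q),\qquad d=\frac1\beta-r,\qquad w=\frac{qzr'}{r},\qquad
\nu=L-\frac{zd}{1+w}.
\]
Differentiating \eqref{eq:F} and using $zmr'=Lw$ gives
\begin{equation}\label{eq:deriv}
m_q=\frac{L-z/\beta}{r+mr'},\qquad
F_q=\frac{(1+w)\nu}{r+mr'},\qquad
F_y=\frac{q}{r+mr'}.
\end{equation}
Let $\zeta=1+q\psi'''/\psi''\ge1$, and let $\eta\in[0,3]$ be the derivative
of $-u'/u''$ at $e_1-m$. Let $\xi=qm_qr'/r$. Since $qL=mr$, we have
$\xi<mr'/(r+mr')<1$. Moreover,
\[
qL_q=-z(d+r),\quad qz_q=\zeta z,\quad qd_q=-r\xi,\quad
qw_q=(1+\zeta+\eta\xi)w.
\]
Substitution yields
\[
-\frac{(1+w)^2}{z}\,q\nu_q
=r(1+w)(1+w-\xi)+d\bigl[1+\zeta+w^2+w(1-\eta\xi)\bigr].
\]
The first term is positive, and the bracket is at least $2+w^2-2w>0$. Thus
$\nu_q<0$ wherever $d\ge0$.

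Set $\tilde\nu=\min\{\nu,L\}$. Near a point with $d<0$, it equals $L$. Near
a point with $d\ge0$, it is the minimum of two strictly decreasing
functions. Hence $\tilde\nu$ is strictly decreasing in $q$. Because $L>0$,
it has the same sign as $\nu$, and so as $F_q$. It follows that
$F(\cdot,y)$ is strictly increasing while $\tilde\nu>0$ and strictly
decreasing afterward.

\emph{Step 2: comparing slopes.} Let $y\in(x_3,x_2]$,
$\hat q=q(x_2,x_3)$, and $q_i=q(x_i,y)$ for $i=1,2$. Then
$F(\hat q,y)>x_2$ and $q_1\le q_2<\hat q$. By Step 1,
$\tilde\nu(q_1)\ge\tilde\nu(q_2)>0$. At $q_2$ we have $\Delta=x_2-y\ge0$,
which forces $r<q_2<1$ and thus $d>0$. Therefore
\[
\nu(q_1)\ge\tilde\nu(q_1)\ge\tilde\nu(q_2)=\nu(q_2)>0.
\]
The implicit function theorem applies at both roots. By Step 1, a root with
$F_q>0$ is the smallest root, so $q(x_i,\cdot)$ is differentiable. From
\eqref{eq:deriv},
\[
h_y(x_i,y)=-\frac{1+w}{q}\,\frac{F_y}{F_q}=-\frac1{\nu(q_i)}.
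\]
Hence $h(x_1,y)-h(x_2,y)$ is nondecreasing on $(x_3,x_2]$.

As $y\downarrow x_3$, property (M) shows that $q(x_i,y)$ increases to a
limit no larger than $q(x_i,x_3)$. That limit solves $F(q,x_3)=x_i$, so it
equals $q(x_i,x_3)$. The monotonicity therefore extends to $y=x_3$.
Comparing $y=x_2$ with $y=x_3$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
If $c\equiv\inf_tN_t/G_{\min}^{\,t}>0$, the constant-rate equilibrium with
$a_t=cG_{\min}^{\,t}$ respects the schedule. For the remaining claims, fix
a deterministic bubbly equilibrium.

\emph{Step 1: $X_t$ stays away from zero.} Let
$\hat x=\psi'(\uq/2)/\beta>0$. If $X_{t+1}<\hat x$, then $V_{t+1}<\hat x$,
so $q_t<\uq/2$. By \eqref{eq:back}, $X_t\le X_{t+1}/2$. Repeating the
argument gives $X_0\le X_{t+1}$. Hence every $X_t$ lies in
$I=[\underline x,\oX]$, where $\underline x=\min\{X_0,\hat x\}>0$.

\emph{Step 2: a bound for single steps.} Let $(x,y)\in I^2$ be admissible,
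and let $(m,q)$ correspond to $q(x,y)$. Equation \eqref{eq:F} gives
$x\le qy/\uq$, $\psi'(q)\le\beta\oX$, and $mr(m)\le\oX$. So $(m,q)$ lies in
a fixed compact set $\mathcal K\subset[0,e_1)\times(0,1)$. On $\mathcal K$,
the continuous function $\log(q/r(m))$ is bounded, and it is at least $g^*$
wherever $\Delta=0$. Recall that $\Delta=x-y$. By compactness, for every
$\varepsilon>0$ there is $C_\varepsilon\ge0$ such that
\begin{equation}\label{eq:eps}
h(x,y)\ge g^*-\varepsilon-C_\varepsilon|x-y|
\quad\text{for all admissible }(x,y)\in I^2.
\end{equation}

Suppose that zero is a regular value of $\Delta$. By the implicit function
theorem, each point near a zero then lies within a constant multiple of
$|\Delta|$ of the zero set. Since $\log(q/r(m))$ is locally Lipschitz,
compactness gives \eqref{eq:eps} with $\varepsilon=0$. In the original
units, zero is a regular value of $\Delta$ exactly when $\theta$ is a
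regular value of $[m-mr(m)/q]/A(q)$. This is a $C^2$ function of two
variables, so by Sard's theorem its critical values have measure zero.

\emph{Step 3: removing all peaks.} Start with the list $X_0,\ldots,X_T$.
While some interior entry is at least as large as both its neighbors,
delete it. By Lemma~\ref{lem:peak}, consecutive pairs remain admissible,
and each deletion lowers the sum of $h$ over those pairs by at least $g^*$.
The final list has no interior peak, so it consists of a decreasing run
followed by an increasing run, either of which may be empty. Its total
variation is at most $2\oX$. Applying \eqref{eq:eps} to its steps and using
\eqref{eq:h}, we obtain
\begin{equation}\label{eq:fall}
\log(B_0/B_T)\ge T(g^*-\varepsilon)-2C_\varepsilon\oX.
\end{equation}
This proves (i).

\emph{Step 4: from prices to supply.} By \eqref{eq:X},
$X_t\le m_t+\beta X_{t+1}$. Choose $K$ with $\beta^K\oX\le\underline x/2$.
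For every $T$, some $t\in[T,T+K]$ then has
$m_t\ge(1-\beta)\underline x/2$. For $\varepsilon<g^*$, inequality
\eqref{eq:fall} gives
\[
N_{T+K}\ge a_t=m_t/B_t\ge c_\varepsilon e^{(g^*-\varepsilon)T},
\]
with $c_\varepsilon>0$ independent of $T$. Since $\varepsilon>0$ is
arbitrary, this proves necessity in (ii). Taking $\varepsilon=0$ at regular
values of $\theta$ proves (iii).
\end{proof}

\subsection{Price cycles}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Here $U(m)=m/(e_1-m)$ and $W(L)=L/(1+L)^4$. Let the float be $1/\lambda$ at
even dates and $1$ at odd dates, and index variables by parity. Household
pricing requires
\[
U(m_0)=\gamma q_0W(m_1/\lambda),\qquad
U(m_1)=\gamma q_1W(\lambda m_0).
\]
At $\lambda=q_0=q_1=1$, the pair $(m_0,m_1)=(1,2)$ is a solution. Both
sides of the first equation equal $17/81$, and both sides of the second
equal $17/32$. With equations and unknowns in logarithms, the Jacobian is
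\[
\begin{pmatrix}98/81&5/3\\1&98/64\end{pmatrix},
\]
which is nonsingular. The solution therefore extends continuously to
$(\lambda,q_0,q_1)$ near $(1,1,1)$.

After launch, the sponsor's receipts are $\pi_0=-(\lambda-1)m_0$ and
$\pi_1=(\lambda-1)m_1/\lambda$. Since $2\beta>1$, we can fix $\lambda>1$
and $\varepsilon,\delta>0$ such that
\[
\pi_0+\beta(1-\varepsilon)\pi_1\ge2\delta
\quad\text{for all }(q_0,q_1)\in[1-\varepsilon,1]^2.
\]
For each such pair, the equations
\[
V_i=\pi_i+\max_{q\in[0,1)}\{\beta qV_{1-i}-\theta\psi(q)\},\qquad i=0,1,
\]
define a contraction. They have a unique solution, continuous in
$(\pi_0,\pi_1)$. Take $\theta$ so small that
$\theta\psi(1-\varepsilon)\le\delta$ and
$\theta\psi'(1-\varepsilon)\le\beta\delta$. Then $V_1\ge\pi_1\ge2\delta$,
and choosing $q=1-\varepsilon$ shows that $V_0\ge\delta$. Both maximizers
therefore lie in $[1-\varepsilon,1)$.

The map from anticipated probabilities to these maximizers is a continuous
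self-map of $[1-\varepsilon,1]^2$. By Brouwer's theorem it has a fixed
point, which is the required equilibrium.
\end{proof}

\end{document}
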